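\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Incompressible Strips and Their Chiral Luttinger Liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multicomponent Halperin droplet with unequal populations consists of concentric incompressible strips. We prove that each circle separating two filling factors carries its own chiral boson. The density integrated across the circle obeys the chiral Luttinger liquid commutator, as an operator identity, with the jump in filling factor as its coefficient. When the circles are distinct these bosons exhaust the low-lying edge states and determine the tunneling density of states. The result holds for any number of branches, includes the $K$ matrices of the Jain sequence, and assumes neither a gap nor screening.
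\end{abstract}

\maketitle

\section{Introduction}

Near the boundary of a fractional quantum Hall system the density need not fall to zero in a single step. It can descend through a sequence of incompressible strips, for example from $\nu=2/5$ to $1/3$ and then to zero. Beenakker~\cite{beenakker} and MacDonald~\cite{macd90} proposed that each step carries an edge channel, and Wen's theory~\cite{wen} describes the channels as chiral bosons. MacDonald's review~\cite{source} gives the argument for a single step of height $\nu=1/m$. The edge states are counted by symmetric polynomials, and the Hall conductance then fixes the commutator of the edge density modes,
\begin{equation}
[\rho_{-k},\rho_{k'}]=\nu k\,\delta_{kk'} .
\label{one}
\end{equation}
A tunneling density of states growing as the power $1/\nu-1$ of the energy follows. The review leaves open the proof of Eq.~(\ref{one}) as an operator identity, and warns that one branch is not enough at general filling factors.

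The single step is now well understood. Inner products of Laughlin edge states are moments of power sums in the one-component plasma, and a screening hypothesis makes these moments Gaussian~\cite{wen,drr,fbs}. Gaussian fluctuations were proved for $m=1$ in Refs.~\cite{rv,ahm}. Lebl\'e and Serfaty~\cite{ls} proved them at every plasma temperature, boundary included, which gives the inner products at fixed excess angular momentum. Quantitative results hold in the bulk~\cite{bbny}, and the gap of the $\nu=1/3$ pseudopotential model has recently been established~\cite{gap}. All of these theorems concern one component. For fractional edges with several branches we know only of screening arguments, effective theories and numerical evidence. The closest work is that of Grosfeld and Schoutens~\cite{gs} and of Cr\'epel {\em et al.}~\cite{crepel}, who identified a single chiral boson at the interface between a Halperin liquid and a Laughlin liquid.

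In this article we derive the multi-branch theory from the wavefunctions. Eq.~(\ref{one}) holds at every step, with $\nu$ replaced by the height of the step, and different steps commute. The errors are negative powers of the droplet radius in operator norm, for excitations up to a positive power of the radius. Section II describes the strips and Section III states the main theorem. In Section IV we bound the plasma potential by moving one particle at a time. Section V contains the central estimate, that the plasma supports no shear stress. We obtain it by shearing elliptical patches, in place of the free energy expansions used for one component. In Section VI we derive the commutator and the tunneling density of states. Section VII says what remains unproved.

\section{Incompressible Strips: The Plasma Picture}

Our unit of length is $\sqrt2$ magnetic lengths. The lowest Landau level orbitals are $z^je^{-|z|^2/2}/\sqrt{\pi j!}$, and filling factor $\nu$ means density $\nu/\pi$. There are $n$ components (layers, spins or valleys) with populations $N_a$, and particle $i$ belongs to component $a_i$. Let $K$ be a symmetric positive definite $n\times n$ matrix with nonnegative integer entries. Halperin's wavefunction~\cite{halperin} is
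\begin{equation}
\Psi\propto\prod_{i<j}(z_i-z_j)^{K_{a_ia_j}}\prod_i e^{-|z_i|^2/2}.
\end{equation}
Component $a$ is fermionic if $K_{aa}$ is odd and bosonic if it is even. We normalize $\Psi$, write $|\Psi|^2=e^{-H}$, and denote averages with this weight by $\E$.

Let $K_r^{-1}$ be the inverse of the upper left $r\times r$ block of $K$, padded with zeros, and let ${\bf 1}=(1,\ldots,1)^T$. A liquid made of the first $r$ components has partial fillings $f^{(r)}=K_r^{-1}{\bf 1}$ and total filling $\nu_r=\sum_af^{(r)}_a$. We put $K_0^{-1}=0$ and $\nu_0=0$, and assume
\begin{equation}
f^{(r)}_a>0\quad(a\le r),\qquad (Kf^{(r)})_a<1\quad(a>r).
\tag{A}
\end{equation}
The first condition asks for positive densities~\cite{degail}. The second says that the liquid pushes absent components inward. For two components (A) reads $K_{12}<\min(K_{11},K_{22})$. It also holds for the Jain matrices $K_{ab}=\delta_{ab}+p$, where $f^{(r)}_a=1/(rp+1)$ for $a\le r$.

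Factor $K=L\,{\rm diag}(d_1,\ldots,d_n)L^T$, with $L$ lower triangular and $L_{aa}=1$, and put $t=L^{-1}{\bf 1}$. For $n=2$ this is the splitting into a Laughlin boson and an interface boson used in Refs.~\cite{gs,crepel}. Since $K_r^{-1}=L^{-T}{\rm diag}(d_1^{-1},\ldots,d_r^{-1},0,\ldots,0)L^{-1}$, we have
\begin{equation}
\nu_r-\nu_{r-1}=\frac{t_r^2}{d_r},\qquad
(Kf^{(r)})_a=\sum_{r'\le r}L_{ar'}t_{r'},\qquad
\sum_rL_{ar}t_r=1 .
\label{alg}
\end{equation}
In particular $t_r=1-(Kf^{(r-1)})_r>0$. Define radii and disks by
\begin{equation}
R_r^2=\frac{d_r}{t_r}\sum_aL_{ar}N_a,\qquad D_r=\{|z|\le R_r\},
\label{radii}
\end{equation}
and set $R=R_1$ and $\lambda=R^{1/400}$. Our second assumption is that, for a fixed $\delta>0$,
\begin{equation}
R_1\ge\cdots\ge R_n\ge\delta R,\qquad
R_r=R_{r+1}\ \text{ or }\ R_r-R_{r+1}\ge\delta R/\lambda .
\tag{B}
\end{equation}
The strips may thus have macroscopic width, or they may occupy a vanishing fraction of the droplet. For the $(m,m,m')$ state, for example, $R_2^2=(m+m')N_2$ and $R_1^2-R_2^2=m(N_1-N_2)$.

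Throughout, $R$ is large. The constants $C$ and those implied by $O(\cdot)$ depend only on $K$, $\delta$ and the shapes of the cutoff functions.

Let $\sigma_a$ be the density equal to $f^{(r)}_a/\pi$ on the strip $R_{r+1}<|z|\le R_r$, where $R_{n+1}=0$, and to zero outside $D_1$. It is supported on $D_a$, is bounded below there, and satisfies
\begin{equation}
\sum_aL_{ar}\sigma_a=\frac{t_r}{\pi d_r}1_{D_r}.
\label{back}
\end{equation}
By Eq.~(\ref{radii}), $\int\sigma_a=N_a$, so every $N_a$ is of order $R^2$. Define
\begin{equation}
\omega_r(z)=\Big(|z|^2-R_r^2-R_r^2\ln\frac{|z|^2}{R_r^2}\Big)1_{|z|>R_r},\qquad
\zeta_a=\sum_{r\le a}L_{ar}t_r\,\omega_r .
\end{equation}
The potential $\ln|\cdot|^2*1_{D_r}/\pi$ equals $|z|^2-\omega_r$ up to a constant. Hence
\begin{equation}
\sum_bK_{ab}\,\ln|\cdot|^2*\sigma_b=|z|^2-\zeta_a+{\rm const}.
\label{equil}
\end{equation}
The function $\zeta_a$ vanishes on $D_a$. Outside $D_a$, Eq.~(\ref{alg}) shows that $\partial\bar\partial\zeta_a$ takes the values $1-(Kf^{(r)})_a$ with $0\le r<a$, which are positive by (A). Radial integration gives
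\begin{equation}
{\rm dist}(z,D_a)^2\le C\zeta_a(z).
\label{conf}
\end{equation}

\section{Many-Body Wavefunction Picture}

We use the hard-core pseudopotential model, in which particles of components $a$ and $b$ cannot have relative angular momentum less than $K_{ab}$. The allowed states are $Q\Psi$, where $Q$ is a polynomial symmetric within each component. In a parabolic trap, a homogeneous $Q$ of degree $M$ has excitation energy $\gamma M$, with $\gamma$ a constant. For $M\le\min_aN_a$ such a $Q$ is a unique polynomial in the power sums $p_{a,k}=\sum_{i:a_i=a}z_i^k$. Counting the states is therefore easy. The difficulty lies in their inner products and matrix elements.

Label the distinct circles among $|z|=R_r$ by $s$, and write $r\in s$ if $R_r$ is the radius of circle $s$. The step in filling factor there is $\Delta\nu_s=\sum_{r\in s}t_r^2/d_r$. For $k\ge1$ define
\begin{equation}
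X_{s,k}=\frac{1}{\sqrt{k\,\Delta\nu_s}}\sum_{r\in s}\frac{t_r}{R_r^{k}}\sum_aL_{ar}\,p_{a,k}.
\label{X}
\end{equation}
Let ${\cal F}_M$ be the space of polynomials in the $X_{s,k}$ that have degree $M$ in the coordinates. {\em If the $n$ radii are distinct, ${\cal F}_M\Psi$ contains every allowed state of excess angular momentum $M\le\lambda$}, because Eq.~(\ref{X}) can then be inverted.

Give ${\cal F}_M$ the free boson inner product $(\cdot,\cdot)$, in which the monomials $\prod X_{s,k}^{m_{s,k}}/\sqrt{m_{s,k}!}$ are orthonormal. Then $A_{s,k}=\partial/\partial X_{s,k}$ and $A^\dagger_{s,k}=X_{s,k}$ are canonical boson operators, and $\sum_{s,k}kA^\dagger_{s,k}A_{s,k}=M$ on ${\cal F}_M$. The physical inner product defines a positive operator $G_M$ through
\begin{equation}
\langle Q|Q'\rangle\equiv\E[\bar QQ']=(Q,G_MQ').
\end{equation}

We also need the density integrated across a step. Let $\chi_s$ be a smooth radial bump, equal to one on circle $s$ and supported within $\delta R/2\lambda$ of it, whose $j$th derivative is $O((\lambda/R)^j)$. For integers $k\ne0$ put
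\begin{equation}
\hat\rho_{s,k}=\sum_ie^{ik\theta_i}\chi_s(|z_i|),\qquad \rho_{s,k}=P\hat\rho_{s,k}P,
\end{equation}
where $P$ projects onto the span of the spaces ${\cal F}_M\Psi$ with $M\le\lambda$. The sum runs over all particles, whatever their component.

\begin{theorem}
Assume (A) and (B), and let $M\le\lambda$. Then
\begin{equation}
\|G_M-1\|\le CR^{-1/90}.
\label{gram}
\end{equation}
Identify ${\cal F}_M$ with ${\cal F}_M\Psi$ by the unitary map $Q\mapsto(G_M^{-1/2}Q)\Psi$. For $1\le k\le M$, as operators from ${\cal F}_{M-k}$ to ${\cal F}_M$,
\begin{equation}
\rho_{s,k}=\sqrt{k\,\Delta\nu_s}\;A^\dagger_{s,k}+O(R^{-1/120}).
\label{rhoA}
\end{equation}
For nonzero integers $k,k'$, on ${\cal F}_M\Psi$ with $M+|k|+|k'|\le\lambda$,
\begin{equation}
[\rho_{s,-k},\rho_{s',k'}]=\Delta\nu_s\,k\,\delta_{ss'}\delta_{kk'}+O(R^{-1/120}).
\label{comm}
\end{equation}
All errors are in operator norm.
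\end{theorem}

For $K_{ab}=\delta_{ab}+2$ the strips have fillings $1/3,2/5,3/7,\ldots$, and the coefficients in Eq.~(\ref{comm}) are $1/3,1/15,1/35,\ldots$. When all radii coincide, as in the singlet $(3,3,2)$ state, the theorem describes the charge mode.

\section{Moving One Particle at a Time}

We use the scales
\begin{equation}
\Lambda=R^{1/300},\qquad\tau=R^{-1/36},\qquad\xi=\tau R,\qquad\eta=e^{-2\Lambda}.
\end{equation}
With all other particles frozen, particle $i$ has a density proportional to $e^{\varphi_i(z)}$, where
\begin{equation}
\varphi_i(z)=\sum_{j\ne i}K_{a_ia_j}\ln|z-z_j|^2-|z|^2 .
\end{equation}
This is the density of a one-particle lowest Landau level state built from the first $CR^2$ orbitals. It is therefore at most $1/\pi$ everywhere, and for integer $p\ge1$,
\begin{equation}
\E|z_i|^{2p}\le(CR^2+p)^p .
\label{mom}
\end{equation}
Call a configuration {\em typical} if, for all $i\ne j$,
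\begin{equation}
|z_i|\le C_0R,\qquad|z_i-z_j|\ge e^{-\Lambda},\qquad\varphi_i(z_i)\ge\sup\varphi_i-\Lambda .
\label{typ}
\end{equation}
For large $C_0$, Eq.~(\ref{mom}) with $p=\lfloor R^2\rfloor$ controls the first condition. The bound $1/\pi$ on the density controls the other two. A configuration thus fails to be typical with probability at most $CR^4e^{-\Lambda}$. This use of the one-particle weight is familiar from the work of Ameur and Romero~\cite{ar}.

Following Ref.~\cite{rs}, spread each particle uniformly over a disk of radius $\eta$. Let $\mu_a$ be the resulting density of component $a$, and define
\begin{equation}
u_a=\sum_bK_{ab}\ln|\cdot|^2*(\mu_b-\sigma_b),\qquad
w_a=u_a-\max_{D_a}u_a,\qquad
q_r=\sum_aL_{ar}(\mu_a-\sigma_a).
\end{equation}
Define $W_r$ by $w_a=\sum_rL_{ar}d_rW_r$. Up to a constant, $W_r$ is the potential $\ln|\cdot|^2*q_r$ of the neutral charge $q_r$, so $\Delta W_r=4\pi q_r$. Triangularity of $L$ has two consequences: $W_r$ involves only the $w_a$ with $a\le r$, and $q_r$ involves only the components $a\ge r$. The energy density and traceless stress of the plasma are
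\begin{equation}
\varepsilon=\sum_rd_r|\nabla W_r|^2,\qquad T=\sum_rd_r(\partial W_r)^2,\qquad |T|\le\varepsilon .
\end{equation}
Let ${\cal L}$ be the set of points within $3\xi$ of one of the circles.

\begin{lemma}
In a typical configuration:

(a) $\int\varepsilon\le CR^2\Lambda$. Consequently $|\int f\,(\mu_a-\sigma_a)|\le CR\Lambda^{1/2}\|\nabla f\|_2$ for compactly supported Lipschitz $f$.

(b) The support of $\mu_a$ lies within $h=C(R\Lambda)^{1/2}$ of $D_a$.

(c) $\int_{|z|<5R}W_r^2\le CR^{7/2}\Lambda^2$.

(d) $\int_{\cal L}\varepsilon+\sum_a\int\zeta_a\mu_a\le CR^2\Lambda^2\tau$.
\end{lemma}

{\em Proof.} Let $a_i=a$, and average $\varphi_i$ over disks of radius $\eta$. By Eq.~(\ref{equil}), the result equals $u_a-\zeta_a$ plus a constant, minus the smeared potential of particle $i$ itself. That potential is $O(\Lambda)$ for $|z|\le2C_0R$. The average is everywhere at most $\sup\varphi_i$. Within $\eta$ of $z_i$ it is at least $\varphi_i(z_i)-1$, because $|\nabla\varphi_i|\le CR^2e^\Lambda$ within $2\eta$ of $z_i$. The last condition in Eq.~(\ref{typ}) now gives
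\begin{equation}
w_a\le0\ \text{ on }D_a,\qquad w_a\ge\zeta_a-C\Lambda\ \text{ on the support of }\mu_a .
\label{point}
\end{equation}
Let $\chi\ge0$ be smooth and compactly supported, or else identically one. Multiply the identity $\sum_aw_a(\mu_a-\sigma_a)=\sum_rd_rW_r\Delta W_r/4\pi$ by $\chi$, integrate by parts, and use Eq.~(\ref{point}):
\begin{equation}
\frac1{4\pi}\int\chi\varepsilon+\sum_a\int\chi\big(\zeta_a\mu_a+|w_a|\sigma_a\big)
\le C\Lambda\sum_a\int\chi\mu_a+\sum_r\frac{d_r}{8\pi}\int W_r^2\Delta\chi .
\label{cacc}
\end{equation}
The choice $\chi=1$ proves the first bound in (a). The second follows by integration by parts, since each $\mu_a-\sigma_a$ is a combination of the $\Delta W_r$. The same choice gives $\int_{D_a}|w_a|\le CR^2\Lambda$. Since $D_r\subset D_a$ for $a\le r$,
\begin{equation}
\int_{D_r}|W_r|\le CR^2\Lambda .
\label{L1}
\end{equation}

For (b), let $y$ lie in the support of $\mu_a$. The entries of $K$ are nonnegative, so $\Delta w_a\ge-C$. Hence $w_a(y)$ exceeds the mean of $w_a$ over the unit disk about $y$ by at most $C$. Poincar\'e's inequality, along a chain of $O(\ln R)$ disks of doubling radius, shows that this mean differs from the mean over $D_a$ by at most $C\|\nabla w_a\|_2\ln R\le CR\Lambda$. The mean over $D_a$ is not positive. Eq.~(\ref{point}) gives $\zeta_a(y)\le CR\Lambda$, and Eq.~(\ref{conf}) gives (b).

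For (c), Nash's inequality on $D_r$ reads $\|W\|_2^2\le C\|W\|_1(\|\nabla W\|_2+R^{-2}\|W\|_1)$. With (a) and Eq.~(\ref{L1}) it gives $\int_{D_r}W_r^2\le CR^3\Lambda^2$. Let $\bar W(\varrho)$ be the root mean square of $W_r$ on $|z|=\varrho$. Then some $\varrho'\in[R_r-R^{1/2},R_r]$ has $\bar W(\varrho')^2\le CR^{3/2}\Lambda^2$. By Cauchy--Schwarz,
\begin{equation}
|\bar W(\varrho)-\bar W(\varrho')|^2\le\frac{|\ln(\varrho/\varrho')|}{2\pi}\int|\nabla W_r|^2 ,
\end{equation}
so $\bar W(\varrho)^2\le CR^{3/2}\Lambda^2$ for $R_r\le\varrho\le R_r+h$. Beyond $R_r+h$ the charge $q_r$ vanishes, by (b). There $W_r$ is bounded and harmonic, and $\bar W$ cannot increase. Integrating over $\varrho$ proves (c).

For (d), take $\chi\ge1$ on ${\cal L}$, supported on an area $O(R\xi)$, with $\chi=O(1)$, $\nabla\chi=O(\xi^{-1})$ and $\Delta\chi=O(\xi^{-2})$. By (a), $\int\chi\mu_a\le CR\xi$. By (c), the right side of Eq.~(\ref{cacc}) is at most $C\Lambda R\xi+CR^{7/2}\Lambda^2/\xi^2\le CR^2\Lambda^2\tau$. By (b), $\zeta_a\mu_a$ is supported in ${\cal L}$. $\square$

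\section{Shearing a Patch}

Lemma 1(a) allows $T$ to be of order $\Lambda$ per particle. To reach the boson theory we must show that it averages to much less than one. The idea is that a patch under shear stress could lower its energy by deforming.

\begin{lemma}
Outside an event of probability $CR^4e^{-\Lambda}$, the configuration is typical and, for all Lipschitz $g$ supported in $|z|\le2R$,
\begin{equation}
\Big|\int gT\Big|\le CR^2\Lambda^2\tau\,\big(\|g\|_\infty+R\|\nabla g\|_\infty\big).
\label{stress}
\end{equation}
\end{lemma}

{\em Proof.} Let $S$ be the symmetric $2\times2$ matrix with eigenvalues $e^{\pm\tau/2}$ whose long axis makes the angle $\vartheta\in\{0,\pi/4,\pi/2,3\pi/4\}$ with the real axis. Let $J$ be rotation by $\pi/2$. The map
\begin{equation}
\Phi_c(z)=c+S^{-1}JS(z-c)=c+JS^2(z-c)
\end{equation}
is a shear followed by a rotation, and it carries the ellipse $\Omega_c=\{|S(z-c)|<\xi\}$ onto itself. Extend it by the identity outside $\Omega_c$. Let $\delta H_c$ be the change in $H$ when $\Phi_c$ is applied to every particle.

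Since $\Phi_c$ is an area-preserving bijection, $\E e^{-\delta H_c}=1$. By Markov's inequality, outside an event of probability $4e^{-\Lambda}$ we have $\int_{|c|\le2R}e^{-\delta H_c}d^2c\le4\pi R^2e^\Lambda$ for all four values of $\vartheta$. The negative part of a real number satisfies $x_-\le\Lambda+e^{-x-\Lambda}$, so
\begin{equation}
\int_{|c|\le2R}(\delta H_c)_-\,d^2c\le CR^2\Lambda .
\label{nogain}
\end{equation}
From now on we fix a typical configuration with this property and bound $\delta H_c$ from above.

Call a center $c$ with $|c|\le2R$ {\em regular} if it is at least $2\xi$ from every circle, and if no particle is within $e^{-\Lambda}$ of the boundary of any of its four ellipses. The second condition removes an area of at most $CR^3e^{-\Lambda}$. For regular $c$ every $\sigma_a$ is constant on $\Omega_c$. By Lemma 1(b), every particle in $\Omega_c$ has $\zeta_{a_i}=0$ before and after the move. The particles also remain separated by at least $e^{-\Lambda}/2$.

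Expand the Coulomb energy of the charges $\mu_a-\sigma_a$ and use Eq.~(\ref{equil}). Because $\eta$ is so much smaller than the separations,
\begin{equation}
H=\frac1{8\pi}\int\varepsilon+\sum_i\zeta_{a_i}(z_i)+{\rm const}+O(1).
\end{equation}
After the move we use the same formula, with the small disks in $\Omega_c$ replaced by their images under $\Phi_c$. The angular average of $\ln|S^2e|$ over unit vectors $e$ is $\ln\cosh\tau$, so each self-energy changes by $O(\tau^2)$. Let $W_r'$ be the potential of $q_r\circ\Phi_c^{-1}$, and $N_c$ the number of particles in $\Omega_c$. Then
\begin{equation}
\delta H_c\le\sum_r\frac{d_r}{8\pi}\int\big(|\nabla W_r'|^2-|\nabla W_r|^2\big)+C\tau^2N_c+C .
\label{dH}
\end{equation}

Thomson's principle says that $\int|\nabla W_r'|^2\le\int|{\bf E}|^2$ for any square integrable field ${\bf E}$ with divergence $4\pi q_r\circ\Phi_c^{-1}$. As in the screening constructions of Ref.~\cite{ss}, we build a trial field by cutting and patching. Outside $\Omega_c$ take ${\bf E}=\nabla W_r$. Inside take $JS^2(\nabla W_r)\circ\Phi_c^{-1}$, which has the right divergence but the wrong flux through the boundary.

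In the coordinates $y=S(z-c)$ the ellipse is a disk of radius $\xi$, and the move is a quarter turn. The original flux density is
\begin{equation}
b(\theta)=e_\theta\cdot S\nabla W_r(c+\xi S^{-1}e_\theta)=\sum_jb_j(c)e^{ij\theta},
\qquad e_\theta=(\cos\theta,\sin\theta),
\end{equation}
and the new one is $b(\theta-\pi/2)$. To repair the mismatch, add $S^{-1}\nabla_yv$ inside $\Omega_c$, where $v(y)$ is harmonic with normal derivative $b(\theta)-b(\theta-\pi/2)$. Solving this Neumann problem by Fourier series shows that the added field has squared norm at most $C\Gamma_r(c)$, where
\begin{equation}
\Gamma_r(c)=\xi^2\sum_{j\ne0}\frac{|b_j(c)|^2}{|j|}.
\end{equation}
Therefore
\begin{equation}
\int\big(|\nabla W_r'|^2-|\nabla W_r|^2\big)\le
\int_{\Omega_c}\big[(1+\tau^2)|S^2\nabla W_r|^2-|\nabla W_r|^2\big]+C\tau^{-2}\Gamma_r(c).
\label{thomson}
\end{equation}

The repair is cheap on average because the boundary is curved, as in Kendall's estimate for lattice points in a randomly placed oval~\cite{kendall}. Multiply $W_r$ by a smooth cutoff equal to one on $|z|\le4R$ and zero beyond $5R$. The product $\tilde W$ satisfies $\|\tilde W\|_2^2\le CR^{7/2}\Lambda^2$ and $\|\nabla\tilde W\|_2^2\le CR^2\Lambda$. For $|c|\le2R$, the coefficient $b_j(c)$ is obtained from $\tilde W$ by the Fourier multiplier
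\begin{equation}
m_j({\bf p})=\frac{i}{2\pi}\int_0^{2\pi}(S{\bf p}\cdot e_\theta)\,
e^{i\xi S^{-1}{\bf p}\cdot e_\theta-ij\theta}\,d\theta .
\end{equation}
Parseval's identity gives $\sum_j|m_j|^2\le C|{\bf p}|^2$. Also, $m_j$ is a combination of the Bessel functions of orders $j\pm1$ at argument $\xi|S^{-1}{\bf p}|$, with coefficients $O(|{\bf p}|)$. Bessel functions of any integer order at $x>0$ are bounded in modulus by $x^{-1/3}$~\cite{landau}. Use this bound for $|j|\le\xi|{\bf p}|$ and Parseval's for the remaining $j$. The result is $\sum_{j\ne0}|m_j|^2/|j|\le C|{\bf p}|^2(\xi|{\bf p}|)^{-1/2}$. By the Plancherel and H\"older inequalities,
\begin{equation}
\int_{|c|\le2R}\Gamma_r\,d^2c\le C\xi^{3/2}\|\tilde W\|_2^{1/2}\|\nabla\tilde W\|_2^{3/2}
\le C\xi^2R^2\Lambda^2\,\tau^{-1/2}R^{-1/8}=C\xi^2R^2\Lambda^2\tau^4 .
\label{Gamma}
\end{equation}

The first term in Eq.~(\ref{thomson}) contains the stress, since
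\begin{equation}
|S^2\nabla W|^2-|\nabla W|^2=4\sinh2\tau\;{\rm Re}\big[e^{2i\vartheta}(\partial W)^2\big]+(\cosh2\tau-1)|\nabla W|^2 .
\end{equation}
Let $B_c$ be the disk of radius $\xi$ about $c$, and let $\langle T\rangle_c$ be the mean of $T$ over it. Eqs.~(\ref{dH}) and (\ref{thomson}) give, for regular $c$,
\begin{align}
\delta H_c&\le\tfrac12\xi^2\sinh2\tau\;{\rm Re}\big[e^{2i\vartheta}\langle T\rangle_c\big]+C{\cal R}_c,
\label{final}\\
{\cal R}_c&=\tau\int_{\Omega_c\triangle B_c}\varepsilon+\tau^2\int_{\Omega_c}\varepsilon+\tau^2N_c+\tau^{-2}\sum_r\Gamma_r(c)+1 .\nonumber
\end{align}
The symmetric difference $\Omega_c\triangle B_c$ has area $O(\tau\xi^2)$. Lemma 1(a) and Eq.~(\ref{Gamma}) therefore give $\int_{|c|\le2R}{\cal R}_c\,d^2c\le C\xi^2R^2\Lambda^2\tau^2$.

Now combine Eqs.~(\ref{nogain}) and (\ref{final}). Integrated over regular centers, the negative part of ${\rm Re}[e^{2i\vartheta}\langle T\rangle_c]$ is at most $CR^2\Lambda^2\tau$. The four values of $\vartheta$ supply both signs of the real and imaginary parts, so the same bound holds for $|\langle T\rangle_c|$. Centers within $2\xi$ of a circle contribute at most $\int_{\cal L}\varepsilon$, which Lemma 1(d) bounds. The remaining centers have exponentially small area, and $|\langle T\rangle_c|\le CR^2\Lambda$ on them. Thus
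\begin{equation}
\int_{|c|\le2R}|\langle T\rangle_c|\,d^2c\le CR^2\Lambda^2\tau .
\end{equation}
Finally, replacing $T$ by $\langle T\rangle$ in $\int gT$ costs at most $\xi\|\nabla g\|_\infty\int\varepsilon$. This proves Eq.~(\ref{stress}). $\square$

\section{Chiral Luttinger Liquid Picture}

We now prove Theorem 1, using the Ward identity of the plasma~\cite{zw,ahm}. Call a configuration {\em good} if the conclusions of Lemma 2 hold, and put $\epsilon=\lambda^3\Lambda^2\tau$.

Fix a circle $s$ and an integer $k$ with $0<|k|\le\lambda$. Let $F=e^{ik\theta}\chi_s(|z|)$ and $\psi=-\bar\partial F$. The $j$th derivatives of $F$ are $O((\lambda/R)^j)$. For holomorphic polynomials $Q$ and $Q'$, the integral of $\sum_i\partial_i[\psi(z_i)\bar QQ'|\Psi|^2]$ vanishes. This gives the exact identity
\begin{equation}
\E[\bar QQ'\,{\cal W}]=\E\Big[\bar Q\sum_i\bar\partial F(z_i)\,\partial_iQ'\Big],
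\label{ward}
\end{equation}
where
\begin{equation}
{\cal W}=\sum_i\big[\partial\psi(z_i)-\bar z_i\psi(z_i)\big]+\sum_{i<j}K_{a_ia_j}\kappa(z_i,z_j),
\qquad\kappa(z,y)=\frac{\psi(z)-\psi(y)}{z-y}.
\end{equation}

We first evaluate ${\cal W}$ on a good configuration. The average of $\kappa$ over two copies of the small disk about $z_i$ is $\partial\psi(z_i)+O(\eta)$. Hence, with error $O(e^{-\Lambda/2})$,
\begin{equation}
{\cal W}=\sum_a\int\big[(1-\tfrac12K_{aa})\partial\psi-\bar z\psi\big]\mu_a
+\tfrac12\sum_{a,b}K_{ab}\iint\kappa(z,y)\,\mu_a(z)\mu_b(y).
\end{equation}
Expand in $\mu_a-\sigma_a$. The terms containing only $\sigma$ vanish by rotational symmetry, since $k\ne0$. The remaining $\partial\psi$ term is $O(\lambda^3\Lambda^{1/2}/R)$ by Lemma 1(a). Using $\bar\partial\partial W_r=\pi q_r$ and Lemma 2, the quadratic term is
\begin{equation}
\sum_rd_r\int\psi\,\partial W_r\;q_r=-\frac1{2\pi}\int T\,\bar\partial\psi=O(\epsilon).
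\end{equation}

By Eq.~(\ref{back}) and the identity $\sum_a(\mu_a-\sigma_a)=\sum_rt_rq_r$, the remaining linear terms add up to $\sum_rt_r\int\Xi_rq_r$, where
\begin{equation}
\Xi_r(z)=\frac1\pi\int_{D_r}\kappa(z,y)\,d^2y-\bar z\psi(z)
=\bar\partial F\,\partial\omega_r+\frac1\pi\int_{D_r}\frac{\bar\partial F(y)}{z-y}\,d^2y .
\end{equation}
Write $F=z^k\Theta(\varrho)$ with $\varrho=|z|$. On the boundary of $D_r$ we have $F=z^k\Theta(R_r)$, so the Cauchy--Pompeiu formula evaluates the last integral:
\begin{equation}
\Xi_r=F-1_{k>0}\,z^k\Theta(R_r)
+1_{\varrho>R_r}\,z^k\Big[\Theta'(\varrho)\frac{\varrho^2-R_r^2}{2\varrho}-\Theta(\varrho)+\Theta(R_r)\Big].
\label{Xi}
\end{equation}
By Lemma 1(b), $q_r$ is supported in $\varrho\le R_r+h$, and $\lambda h\ll R$. In that range Taylor's formula bounds the last term by $C(\lambda/R)^2(\varrho-R_r)^2$. For $a\ge r$ and $\varrho>R_r$, Eq.~(\ref{conf}) gives $(\varrho-R_r)^2\le C\zeta_a$. The last term therefore contributes $O(\epsilon)$, by Lemma 1(d). In the second term, $\Theta(R_r)$ equals $R_r^{-k}$ for $r\in s$ and zero otherwise. Comparing with Eq.~(\ref{X}), we obtain
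\begin{equation}
{\cal W}=\hat\rho_{s,k}-1_{k>0}\sqrt{k\,\Delta\nu_s}\;X_{s,k}+O(\epsilon).
\label{left}
\end{equation}

We turn to the right side of Eq.~(\ref{ward}), with $Q'\in{\cal F}_{M'}$ and $M'\le\lambda$. By the chain rule, the sum over $i$ equals $\sum_{s',k'}Y_{s',k'}A_{s',k'}Q'$, where
\begin{equation}
Y_{s',k'}=\frac1{\sqrt{k'\Delta\nu_{s'}}}\sum_{r\in s'}t_r\sum_aL_{ar}\sum_{i:a_i=a}f_r(z_i),
\qquad f_r=\bar\partial F\;\frac{k'z^{k'-1}}{R_r^{k'}} .
\end{equation}
Only particles with $|z_i|\le R_r+h$ enter. We may therefore cut $f_r$ off over a further distance $R/\lambda$, after which $\|\nabla f_r\|_2\le C\lambda^3/R^2$. Lemma 1(a) then lets us replace the particles by $\sigma_a$. Stokes' theorem gives $\pi^{-1}\int_{D_r}f_r=k'\chi_s(R_r)\delta_{k',-k}$, so by Eq.~(\ref{back}),
\begin{equation}
Y_{s',k'}=\sqrt{|k|\,\Delta\nu_s}\;\delta_{s's}\,\delta_{k',-k}+O(\lambda^3\Lambda^{1/2}/R).
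\label{right}
\end{equation}
Since $\sum_{s',k'}\|A_{s',k'}Q'\|\le C\lambda\|Q'\|$ in the boson norm, the accumulated error is much smaller than $\epsilon$.

The configurations that are not good contribute negligibly. Let $Q$ and $Q'$ have unit boson norm and degree at most $\lambda$. On every configuration, $Q$, $Q'$, $A_{s',k'}Q'$ and both sides of Eqs.~(\ref{left}) and (\ref{right}), without their error terms, are bounded by $(R+\max_i|z_i|)^{C\lambda}$. By Eq.~(\ref{mom}) and Cauchy--Schwarz, their contribution is at most $R^{C\lambda}e^{-\Lambda/2}$. This is smaller than any power of $R$, because $\lambda\ln R\ll\Lambda$.

Set $\beta_M=\max_{M'\le M}\|G_{M'}-1\|$, so that $\beta_0=0$. Insert Eqs.~(\ref{left}) and (\ref{right}) in Eq.~(\ref{ward}), once for each sign of $k$, and bound the errors on good configurations by Cauchy--Schwarz. For $1\le k\le M\le\lambda$ and unit vectors $Q\in{\cal F}_{M-k}$, $Q'\in{\cal F}_M$, we find
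\begin{align}
\E[\bar Q'\hat\rho_{s,k}Q]&=\sqrt{k\,\Delta\nu_s}\;\langle Q'|A^\dagger_{s,k}Q\rangle+O\big(\epsilon(1+\beta_M)\big),
\label{plus}\\
\E[\bar Q\hat\rho_{s,-k}Q']&=\sqrt{k\,\Delta\nu_s}\;\langle Q|A_{s,k}Q'\rangle+O\big(\epsilon(1+\beta_M)\big).
\label{minus}
\end{align}
The left sides are complex conjugates of each other. It follows that the operators ${\cal D}_{s,k}=\sqrt k\,(A_{s,k}G_M-G_{M-k}A_{s,k})$ have norm at most $C\epsilon(1+\beta_M)$. On ${\cal F}_M$,
\begin{equation}
M(G_M-1)=\sum_{s,k}kA^\dagger_{s,k}(G_{M-k}-1)A_{s,k}+\sum_{s,k}\sqrt k\,A^\dagger_{s,k}{\cal D}_{s,k}.
\end{equation}
The first sum has norm at most $M\beta_{M-1}$. The second has at most $nM$ terms, so by Cauchy--Schwarz its norm is at most $\sqrt M\sqrt{nM}\,C\epsilon(1+\beta_M)$. Hence $\beta_M\le\beta_{M-1}+C\epsilon(1+\beta_M)$. Since $\lambda\epsilon=R^{-1/90}$, iteration gives $\beta_M\le CR^{-1/90}$, which is Eq.~(\ref{gram}).

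Under the unitary identification, Eq.~(\ref{plus}) becomes
\begin{equation}
\rho_{s,k}=\sqrt{k\,\Delta\nu_s}\;G_M^{1/2}A^\dagger_{s,k}G_{M-k}^{-1/2}+O(\epsilon).
\end{equation}
On these spaces $\|\sqrt kA^\dagger_{s,k}\|\le\lambda^{1/2}$. The error in Eq.~(\ref{rhoA}) is therefore $O(\lambda^{1/2}R^{-1/90})$. Since $\rho_{s,-k}=\rho_{s,k}^\dagger$, the error in Eq.~(\ref{comm}) is $O(\lambda R^{-1/90})$. Both are $O(R^{-1/120})$, and Theorem 1 is proved. $\square$

For the rest of this section the $n$ radii are distinct, so that $X_{r,k}=\sqrt{d_r/k}\,R_r^{-k}\sum_aL_{ar}p_{a,k}$. In terms of the power sums, Eq.~(\ref{gram}) gives
\begin{equation}
\langle p_{a,k}|p_{b,k}\rangle=k\sum_rR_r^{2k}\big(K_r^{-1}-K_{r-1}^{-1}\big)_{ab}+O\big(kR^{2k}R^{-1/90}\big).
\end{equation}
Assumption (B) allows a total edge width $R_1-R_n$ of order $R/\lambda$. In that case, for $k\ll\lambda$, the sum telescopes and the right side is $kR^{2k}[(K^{-1})_{ab}+o(1)]$. This is Wen's $K$-matrix algebra~\cite{wen} at a single edge.

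We can now calculate the tunneling density of states. Let $\Psi'$ be the normalized ground state with one more particle of component $a$, and let $P'$ project onto the allowed states with that particle content. Let $c_{a,j}$ annihilate a particle of component $a$ in orbital $j$, and put $j_a=\sum_bK_{ab}N_b$. The spectral weights for removal and addition, at energy $\gamma M$ from threshold, are
\begin{equation}
{\cal A}_a^-(M)=\|c_{a,j_a-M}\Psi'\|^2,\qquad
{\cal A}_a^+(M)=\|P'c^\dagger_{a,j_a+M}\Psi\|^2 .
\end{equation}
They share the threshold value $Z_a>0$ at $M=0$.

\begin{theorem}
Assume (A) and (B) with distinct radii. Uniformly for $M\le\lambda$,
\begin{equation}
\frac{{\cal A}^\pm_a(M)}{Z_a}=\big(1+O(R^{-1/90})\big)\,[x^M]\prod_{r\le a}
\Big(1-x\,(j_a/R_r^2)^{\pm1}\Big)^{-d_rL_{ar}^2},
\label{dos}
\end{equation}
where $[x^M]$ denotes the coefficient of $x^M$.
\end{theorem}

{\em Proof.} Let $y$ be the coordinate of the extra particle. Then $\Psi'$ is proportional to $e^{-|y|^2/2}\Psi$ times
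\begin{equation}
\prod_i(y-z_i)^{K_{aa_i}}=y^{j_a}\exp\Big(-\sum_{r,k}L_{ar}\sqrt{d_r/k}\;(R_r/y)^kX_{r,k}\Big),
\label{vertex}
\end{equation}
expanded at large $y$. This is the vertex operator of the edge theory~\cite{wen,source}. Let $E_M\in{\cal F}_M$ be the coefficient of $y^{j_a-M}$. Then ${\cal A}^-_a(M)/Z_a=\langle E_M|E_M\rangle\,(j_a-M)!/j_a!$. In the boson inner product,
\begin{equation}
\sum_Mx^M(E_M,E_M)=\exp\sum_{r,k}\frac{d_rL_{ar}^2(xR_r^2)^k}{k}=\prod_r(1-xR_r^2)^{-d_rL_{ar}^2}.
\end{equation}
Eq.~(\ref{gram}) and $(j_a\pm M)!/j_a!=j_a^{\pm M}(1+O(\lambda^2/R^2))$ give the removal formula.

For addition, let $Q(y;z)$ be an edge polynomial of degree $M$ for the larger system. The product of $Q$ with Eq.~(\ref{vertex}) is homogeneous of degree $j_a+M$. Its coefficient of $y^{j_a+M}$ is therefore the constant $Q(1;0)$, and
\begin{equation}
\frac{{\cal A}^+_a(M)}{Z_a}=\frac{(j_a+M)!}{j_a!}\;\sup_Q\frac{|Q(1;0)|^2}{\|Q\Psi'\|^2}.
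\end{equation}
The new radii satisfy $R_r'^2=R_r^2+O(1)$ and $R_1'\ge R_1$, so Theorem 1 applies to the larger system with $\delta/2$ in place of $\delta$. The number $Q(1;0)$ is the value of $Q$ at $X_{r,k}=L_{ar}\sqrt{d_r/k}\,R_r'^{-k}$. In the boson norm the supremum is the squared norm of this evaluation functional, which is $[x^M]\prod_r(1-x/R_r'^2)^{-d_rL_{ar}^2}$. This coefficient is a homogeneous polynomial of degree $M$ in the $R_r'^{-2}$, with nonnegative coefficients. Replacing $R_r'$ by $R_r$ therefore costs a factor $1+O(\lambda/R^2)$. $\square$

For the outermost component, $j_1=R_1^2$ and $d_1=K_{11}$, so
\begin{equation}
{\cal A}^\pm_1(M)=Z_1\binom{M+K_{11}-1}{M}\big(1+O(R^{-1/90})\big).
\end{equation}
The density of states grows as $M^{K_{11}-1}$, whatever the bulk filling factor. For $K_{ab}=\delta_{ab}+2$ it is quadratic at every $\nu=n/(2n+1)$, as the effective theory predicts~\cite{wen,kf}. The single-branch exponent $1/\nu-1$ is correct for these states only when $n=1$.

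For the other components, note that $j_a=\sum_rL_{ar}t_rR_r^2$ and $\sum_rd_rL_{ar}^2=K_{aa}$. If $M(R_1-R_n)/R\to0$, Eq.~(\ref{dos}) gives the same binomial law with $K_{aa}$ in place of $K_{11}$. At higher energies it gives the crossover produced by the separation of the branches.

\section{Endnote}

The proof never asks whether the plasma screens its neutral sector. When the circles are separated, each of them can be displaced by a flow that moves all components together, and the Ward identity for such flows is enough. When several circles coincide, a common flow reaches only their total charge. We have therefore not proved the neutral current algebra of the exactly balanced $(3,3,1)$ or $(3,3,2)$ states. For these two states the full two-branch result requires $N_1-N_2$ to be at least of order $N_1^{1-1/800}$, which does allow the polarization to tend to zero.

The small powers of $R$ were chosen to keep the estimates short. They show that the window of validity grows with the droplet, but they are of no numerical use for real samples. We have not calculated the threshold weights $Z_a$. Finally, all the branches here move in the same direction and, in a parabolic trap, at the same angular velocity. Counterpropagating branches, and strips separated by wide compressible regions, lie outside the argument.

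\end{document}
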